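\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\Aff{\mathbb{A}}
\newcommand\mo{\mathcal{O}}
\newcommand\me{\mathcal{E}}
\newcommand\mh{\mathcal{H}}
\newcommand\Gr{\operatorname{Gr}}
\newcommand\Fl{\operatorname{Fl}}
\newcommand\Wr{\operatorname{Wr}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\ord{\operatorname{ord}}
\newcommand\im{\operatorname{im}}
\newcommand\PGL{\operatorname{PGL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Multiplicities and Horn inequalities]
{Multiplicities of osculating Schubert intersections and Horn inequalities}
\author{Claude}
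\date{Autonomous unpublished manuscript}

\begin{abstract}
Multiplicities of critical points of master functions equal multiplicities in
intersections of Schubert cells for osculating flags. We consider such an
intersection, of any dimension, at arbitrary distinct complex points. We show
that it is birational, as a scheme, to the product of an affine space and an
explicit intersection of the same kind, whose dimension is bounded in terms of
the rank and the number of points. When a system of Horn inequalities holds,
the second intersection is a point. The first is then reduced, irreducible and
rational for every position of the points.
\end{abstract}
\maketitle

\section*{Introduction}
In \cite{BMV}, Belkale, Mukhin and Varchenko refined the correspondence of
\cite{MV} by identifying the following two numbers:
\begin{enumerate}
\item The multiplicity of a component of the critical scheme of an
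$\mathfrak{sl}_r$ master function;
\item The multiplicity of the corresponding point in the scheme of
$r$-dimensional spaces of polynomials with given ramification at points
$z_1,\dots,z_n\in\PP^1$.
\end{enumerate}
Their theorem leaves open what this number is.

The scheme in (2) is an intersection $\Omega$ of Schubert cells. If only part
of the ramification is prescribed, then $\Omega$ has positive dimension. The
multiplicities of its components are the numbers (1) that occur when the
remaining ramification points are general.

Eisenbud and Harris \cite{EH1} proved that $\Omega$ always has the expected
dimension. Mukhin, Tarasov and Varchenko \cite{MTV} proved that the
multiplicities are $1$ when the $z_s$ are real, and so also when they are
general. For $n\leq 2$, $\Omega$ is irreducible \cite{Ri}. For more points it
need not be (see \cite{Le} for the case of curves), and at special complex
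points it need not be reduced \cite{BMV}.

In this paper the points are arbitrary. To the ramification data $e$ we attach,
by a combinatorial rule, smaller ramification data $e^0$, which we call the
core. We show that
$$
\Omega(e)\quad\text{and}\quad\Omega(e^0)\times\Aff^m
$$
contain isomorphic dense open subschemes (Theorem~\ref{main}). So the
components of the two intersections correspond bijectively, and have the same
multiplicities. A nonempty core satisfies
$\dim\Omega(e^0)\leq n\binom r2-r^2$, whatever the degree and the
ramification are.

The core is empty exactly when a system of strict Horn inequalities holds. In
that case $\Omega(e)$ is reduced, irreducible and rational for all distinct
$z_1,\dots,z_n$ (Corollary~\ref{horn}). The associated critical orbits then
have multiplicity $1$ and are permuted transitively by monodromy
(Theorem~\ref{crit}).

This does not determine all multiplicities. The theorem gives no information
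when $e=e^0$, which is the usual situation for finite intersections.

A word about the method. The orders of vanishing give a space of polynomials
$n$ flags. Conversely, $n$ flags give a vector bundle on $\PP^1$, and a space
of polynomials is a section of that bundle. We apply the theorem of Eisenbud
and Harris twice: to sections of the bundle, and to sections of its Serre dual.
The second application bounds the locus where the cohomology jumps. The
device of counting homomorphisms according to the type of their kernel is due
to Schofield \cite{Sc}; see also Crawley-Boevey \cite{CB}. Its use for spaces
with flags comes from Belkale's proof of the Horn conjecture \cite{Be}.

\subsection{Notation}
Schemes are of finite type over $\C$, and components are irreducible
components. The multiplicity of a component is the length of the local ring at
its generic point. Two schemes are {\it birational} if they contain isomorphic
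dense open subschemes. This gives a bijection between their components which
preserves multiplicities.

We fix an integer $d$ and distinct points $z_1,\dots,z_n\in\PP^1$, with
$n\geq3$. We put $W=H^0(\PP^1,\mo(d))$. This is the space of polynomials of
degree at most $d$, with $\ord_\infty p=d-\deg p$.

\section{Formulation of the main result}
\subsection{Intersections of Schubert cells}\label{cells}
A {\it type of rank} $r\geq0$ is a tuple $e=(e_1,\dots,e_n)$ of $r$-element
subsets of $\Z$. Let $|e_s|$ be the sum of the elements of $e_s$, and put
$$
|e|=\sum_s|e_s|,\qquad \chi(e)=r(d+1)-|e|,\qquad
\rho(e)=\chi(e)+n\binom r2-r^2 .
$$

Let $\Omega(e)$ be the scheme of $r$-dimensional spaces $V$ of rational
sections of $\mo(d)$, regular away from the $z_s$, whose set of orders at $z_s$
is $e_s$ for each $s$. Twisting by $\mo(\sum z_s)$ adds $1$ to every order and
$n$ to $d$, and does not change $\chi$. So we may always assume that the orders
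are nonnegative. If some order then exceeds $d$, $\Omega(e)$ is empty. Otherwise
$\Omega(e)$ is the scheme theoretic intersection of $n$ Schubert cells in
$\Gr(r,W)$, of codimensions $|e_s|-\binom r2$. The cells are taken with respect
to the flags
$$
W_s^j=\{p\in W\mid \ord_{z_s}p\geq j\}.
$$
We write $\overline\Omega(e)$ for the intersection of their closures. For the
type of rank $0$, called the empty type, $\Omega$ is a reduced point.

\begin{theorem}[Eisenbud--Harris \cite{EH1}]\label{EH}
Every component of $\overline\Omega(e)$ has dimension $\rho(e)$ and meets
$\Omega(e)$.
\end{theorem}
The proof is recalled in the appendix.

\subsection{Filtered spaces}
A {\it filtered space} of type $e$ is an $r$-dimensional vector space $A$ with
$n$ decreasing filtrations $(A_s^j)_{j\in\Z}$, such that $A_s^j/A_s^{j+1}$ is a
line for $j\in e_s$ and is zero otherwise. Such structures on $\C^r$ are
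parametrized by
$$
X(e)=\Fl(\C^r)^n,\qquad \dim X(e)=n\binom r2 .
$$
Each $V\in\Omega(e)$ is a filtered space of type $e$, the filtrations being
given by the orders at the $z_s$.

Subspaces and quotients always carry the induced filtrations. A subspace
$B\subset A$ has a type $f\subset e$, by which we mean $f_s\subset e_s$ for all
$s$. Then $A/B$ has type $e\setminus f$. Writing $\chi(A)=\chi(e)$, we have
$$
\chi(A)=\chi(B)+\chi(A/B).
$$

Let $f\subset e$ have rank $k$. The subspaces of $A$ of type $f$ form an
intersection of $n$ Schubert cells in $\Gr(k,A)$. Its expected dimension is
$$
\delta(f,e)=k(r-k)-\sum_{s}\#\{(a,b)\in f_s\times(e_s\setminus f_s)\mid a>b\}.
$$
We call $f$ {\it general in} $e$ if a general $A\in X(e)$ has a subspace of type
$f$. By Kleiman transversality, this means that the product of the $n$
Schubert classes in $H^*(\Gr(k,\C^r))$ is nonzero. That condition is decided by
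Horn's recursion \cite{KT,Be}. The empty type and $e$ itself are general in $e$.

\subsection{The core}
Consider the types which are general in $e$ and have the least possible value
of $\chi$. Among them there is a unique one of largest rank
(Lemma~\ref{coretype}). We call it the {\it core} of $e$ and denote it by $e^0$.
It does not depend on the points $z_s$.

\begin{theorem}\label{main}
For every type $e$ and all distinct $z_1,\dots,z_n$, the scheme $\Omega(e)$ is
empty if and only if $\Omega(e^0)$ is empty. If they are nonempty, then
$\Omega(e)$ is birational to $\Omega(e^0)\times\Aff^{m}$, where
$m=\rho(e)-\rho(e^0)$.

In particular, the components of $\Omega(e)$ and of $\Omega(e^0)$ are in a
bijection that preserves multiplicities.
\end{theorem}

Comparison with the empty type gives $\chi(e^0)\leq0$. So if $e^0$ has rank
$k\geq1$, then
$$
\rho(e^0)\ \leq\ n\binom k2-k^2\ \leq\ n\binom r2-r^2 .
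$$
The case of an empty core is the following.

\begin{corollary}\label{horn}
The following conditions are equivalent.
\begin{enumerate}
\item For every type $f$ of rank $k\geq1$ which is general in $e$,
\begin{equation}\label{ineq}
|f_1|+\dots+|f_n|\ <\ k(d+1).
\end{equation}
\item A general filtered space of type $e$ is isomorphic to some
$V\in\Omega(e)$.
\end{enumerate}
If they hold, then $\overline\Omega(e)$ is nonempty, reduced, irreducible and
rational, for all distinct $z_1,\dots,z_n$.
\end{corollary}

Theorem~\ref{main} and Corollary~\ref{horn} are proved in Section~\ref{proof}.

\section{Proof of Theorem \ref{main}}\label{proof}
\subsection{The core of a filtered space}
Call a filtered space {\it positive} if each of its nonzero subspaces has
$\chi>0$. Call it {\it nonpositive} if each of its quotients has $\chi\leq0$.
Each condition is a lower bound on $\chi$ of subspaces. Since $\chi$ is lower
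semicontinuous and Grassmannians are complete, both conditions are open in
$X(e)$.

\begin{lemma}\label{core}
A filtered space $A$ has a unique nonpositive subspace $B$ such that $A/B$ is
positive. It is the largest subspace on which $\chi$ attains its minimum.
Every filtration preserving map $B\to A/B$ is zero.
\end{lemma}
We call $B$ the {\it core} of $A$.

\begin{proof}
For subspaces $B,B'$ and all $s,j$ we have
$$
\dim(B\cap B')_s^j+\dim(B+B')_s^j\ \geq\ \dim B_s^j+\dim (B')_s^j .
$$
If $B$ has type $f$ and $j_0$ is small enough, then
$|f_s|=j_0\dim B+\sum_{j>j_0}\dim B_s^j$. Therefore
\begin{equation}\label{submod}
\chi(B\cap B')+\chi(B+B')\ \leq\ \chi(B)+\chi(B').
\end{equation}
So the subspaces minimizing $\chi$ are closed under sums. Let $B$ be the
largest one. By additivity of $\chi$, $B$ is nonpositive and $A/B$ is positive.

Conversely, suppose that $B$ has these two properties, and let $B'$ be any
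subspace. Then $\chi(B\cap B')\geq\chi(B)$, so \eqref{submod} gives
$\chi(B')\geq\chi(B+B')\geq\chi(B)$. The last inequality is strict unless
$B'\subset B$. This proves uniqueness.

Let $u:B\to A/B$ preserve the filtrations. The bijection $B/\ker u\to\im u$
preserves them too, so $\chi(\im u)\leq\chi(B/\ker u)\leq0$. As $A/B$ is
positive, $\im u=0$.
\end{proof}

Let $f\subset e$ have rank $k$, and put $c=e\setminus f$. Let
$X(f,e)\subset X(e)\times\Gr(k,\C^r)$ be the variety of pairs $(A,B)$ in which
$B$ has type $f$. We use two descriptions of it.
\begin{enumerate}
\item[($\alpha$)] It is a homogeneous bundle over $\Gr(k,\C^r)$. The fiber over
$B$ is a product of $n$ orbits of the stabilizer of $B$ in $\Fl(\C^r)$. Passing
to induced filtrations makes this fiber a bundle of affine spaces over
$X(f)\times X(c)$. Thus $X(f,e)$ is smooth and irreducible.
\item[($\beta$)] Its scheme theoretic fiber over $A\in X(e)$ is an intersection
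of $n$ Schubert cells in $\Gr(k,A)$. Thus $\dim X(f,e)=\dim X(e)+\delta(f,e)$.
The tangent space to the fiber at $B$ is the space of filtration preserving
maps $B\to A/B$.
\end{enumerate}

\begin{lemma}\label{coretype}
The type $e^0$ is well defined. If the core of some $A\in X(e)$ has type $f$,
then $\delta(f,e)\leq0$, with equality if and only if $f=e^0$. The spaces whose
core has type $e^0$ form a dense open subset $X^0\subset X(e)$, and taking the
core defines an open immersion $X^0\to X(e^0,e)$.
\end{lemma}
\begin{proof}
Let $X_f\subset X(f,e)$ be the open subset where $B$ is the core of $A$. By
Lemma~\ref{core} and ($\beta$), the map $X_f\to X(e)$ is injective and has
injective differential. So if $X_f$ is nonempty then $\delta(f,e)\leq0$, and in
case of equality the map is an open immersion.

The images of the $X_f$ partition the irreducible variety $X(e)$. Hence exactly
one nonempty $X_f$ has $\delta(f,e)=0$, and its image contains the general $A$.
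The types of the subspaces of a general $A$ are exactly the types general in
$e$. By Lemma~\ref{core}, this $f$ is the unique one of largest rank among
those which minimize $\chi$.
\end{proof}

\begin{lemma}\label{mobile}
If a positive space $C$ of type $c$ has a nonzero subspace of type $f$, then
$\chi(f)>\delta(f,c)$.
\end{lemma}
\begin{proof}
The subspaces of type $f$ form a family of dimension at least $\delta(f,c)$. So
it is enough to prove the following. Let $k\geq1$, and let $Z\subset\Gr(k,C)$
be a closed irreducible subvariety whose general point has type $f$. Then
$\chi(f)>\dim Z$.

For $\dim Z=0$ this is positivity. Let $\dim Z>0$. The points of $Z$ of type
$f$ form an open subset of $Z$, which is affine because Schubert cells are
affine. Its complement in the projective variety $Z$ therefore has a component
$Z'$ of codimension one. The general point of $Z'$ lies in the closures of all
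$n$ cells and in the boundary of at least one of them. So its type $f'$
satisfies $|f'|>|f|$. By induction, $\chi(f)>\chi(f')>\dim Z-1$.
\end{proof}

\subsection{The vector bundle of a filtered space}
Let $A$ be a filtered space. Let $\me(A)$ be the sheaf of linear maps $\phi$
from $A$ to rational sections of $\mo(d)$, regular away from the $z_s$, such
that
$$
\ord_{z_s}\phi(a)\geq j\qquad\text{for all } a\in A_s^j .
$$
Take a basis $(a_j)_{j\in e_s}$ adapted to the $s$-th filtration, with dual
basis $(a_j^*)$, and a local coordinate $t$ at $z_s$. Near $z_s$, the sheaf
$\me(A)$ is freely generated by the $t^ja_j^*$. We write $H^i(A)$ for
$H^i(\PP^1,\me(A))$ and $h^i(A)$ for its dimension. The local description gives
three facts.
\begin{itemize}
\item $h^0(A)-h^1(A)=\chi(A)$.
\item For a subspace $B\subset A$, the sequence
$0\to\me(A/B)\to\me(A)\to\me(B)\to0$ is exact.
\item Give $A^*$ the dual filtrations, which have type $-e$. Then the Serre
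dual of $\me(A)$ is the bundle attached to $A^*$ and the degree $-2-d$.
\end{itemize}
If $\phi\in H^0(A)$ is injective and its image has the same type as $A$, then
$\phi$ is an isomorphism of filtered spaces onto its image. We call such a
$\phi$ {\it exact}.

\begin{lemma}\label{count}
Consider pairs $(A,\phi)$ with $A\in X(e)$ and $\phi\in H^0(A)$.
\begin{enumerate}
\item The pairs with $\phi$ injective form a set of dimension at most
$\dim X(e)+\chi(e)$. Those with $\phi$ injective and not exact form a set of
dimension less than this bound.
\item The pairs with $\ker\phi$ of type $f$ form a set of dimension at most
$$
\dim X(e)+\delta(f,e)+\chi(e\setminus f).
$$
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\phi$ be injective, with image $V\in\Omega(e')$. List $e_s$ and $e_s'$ in
increasing order as $e_s(i)$ and $e'_s(i)$. Then $e'_s(i)\geq e_s(i)$, and only
finitely many $e'$ occur.

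The pair is determined by $V$, an isomorphism $\C^r\to V$, and for each $s$ a
flag in $V$ whose member of dimension $r-i+1$ lies in $V_s^{e_s(i)}$. Choosing
the members in order of increasing dimension, we see that these flags depend on
$$
\#\{(l,i)\mid l<i,\ e'_s(l)\geq e_s(i)\}
$$
parameters. A given $l$ contributes at most $e_s'(l)-e_s(l)$ pairs. If
$e_s'\neq e_s$, the largest $l$ with $e_s'(l)>e_s(l)$ contributes none, because
$e_s(i)=e_s'(i)>e_s'(l)$ for $i>l$. By Theorem~\ref{EH}, the total number of
parameters is at most
$$
\rho(e')+r^2+|e'|-|e|\ =\ \dim X(e)+\chi(e),
$$
and it is smaller if $e'\neq e$. This proves (1).

For (2), note that $\phi$ induces an injective element of $H^0(A/\ker\phi)$.
Apply (1) to the type $e\setminus f$ and use ($\alpha$).
\end{proof}

\begin{proposition}\label{positive}
Let $c$ be a type.
\begin{enumerate}
\item For $h\geq1$, the positive spaces $C\in X(c)$ with $h^1(C)=h$ form a set
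which is empty or has codimension greater than $h$.
\item Suppose that there is a positive space of type $c$. Then a general
$C\in X(c)$ is positive, has $H^1(C)=0$, and has an exact element in $H^0(C)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Consider pairs $(C,\xi)$ with $C$ positive and $0\neq\xi\in H^1(C)^*$. By Serre
duality, $\xi$ is a section of the bundle attached to $C^*$ and $-2-d$. Its
kernel is the annihilator of a nonzero subspace $B\subset C$, of some type $f$.
The quotient of $C^*$ by this kernel is $B^*$, whose Euler characteristic in
degree $-2-d$ is $-\chi(f)$. Passing to annihilators does not change $\delta$.
By Lemma~\ref{count}(2), the pairs with a given $f$ form a set of dimension at
most
$$
\dim X(c)+\delta(f,c)-\chi(f).
$$
By Lemma~\ref{mobile}, this is less than $\dim X(c)$. Over a space with
$h^1(C)=h$ lies an $h$-dimensional family of pairs. This proves (1).

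Under the hypothesis of (2), the positive spaces with $H^1=0$ form a dense open
subset of $X(c)$, by (1). Over it, the pairs $(C,\phi)$ form a vector bundle of
rank $\chi(c)$. By Lemmas~\ref{count}(2) and~\ref{mobile}, the pairs with
nonzero kernel form a subset of smaller dimension. By Lemma~\ref{count}(1), so
do the injective pairs which are not exact. Hence a general pair is exact.
\end{proof}

\subsection{The core of a general point of a component}
Put $f=e^0$ and $c=e\setminus f$. Let $k$ and $l$ be their ranks. By
Lemma~\ref{coretype}, there are nonpositive spaces of type $f$ and positive
spaces of type $c$.

Suppose $l\geq1$. Since $n\geq3$, the action of $\PGL_l$ on $X(c)$ has a
rational slice. To obtain it, require the first two flags to be the opposite
coordinate flags, and the line of the third to be spanned by the sum of the
basis vectors. Shrinking the slice, we get a smooth rational variety
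$Y\subset X(c)$ such that $\PGL_l\times Y\to X(c)$ is an open immersion. Let $U$
be its image. By Proposition~\ref{positive}(2), we may assume that every
$C\in U$ is positive, has $H^1(C)=0$, and has an exact section. If $l=0$, let
$U=Y$ be a point.

Let $\Omega^*\subset\Omega(e)$ consist of the $V$ whose core $B$ has type $f$
and for which $V/B$ is isomorphic to a point of $U$. It is open by
Lemma~\ref{coretype}. Let $\Omega'\subset\Omega(f)$ be the open subscheme of
nonpositive spaces.

\begin{proposition}\label{dense}
$\Omega^*$ is dense in $\Omega(e)$, and $\Omega'$ is dense in $\Omega(f)$.
\end{proposition}
\begin{proof}
A point of $\Omega(e)$ with a basis is the same as a pair $(A,\phi)$ with
$\phi$ exact. By Theorem~\ref{EH}, these pairs form a set of pure dimension
$\dim X(e)+\chi(e)$.

Fix $f'\subset e$ and $h\geq0$, and put $c'=e\setminus f'$. Consider the pairs
for which the core $B$ of $A$ has type $f'$ and $h^1(A/B)=h$. We count their
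parameters using ($\alpha$).
\begin{itemize}
\item The filtrations on $B$, together with the injective map $\phi|_B$, depend
on at most $\dim X(f')+\chi(f')$ parameters, by Lemma~\ref{count}(1).
\item The filtrations on the positive space $A/B$ depend on at most
$\dim X(c')-h$ parameters, and on fewer if $h\geq1$, by
Proposition~\ref{positive}(1).
\item The subspace $B$ and the point of the affine fiber in ($\alpha$) depend on
$\dim X(f',e)-\dim X(f')-\dim X(c')$ parameters.
\item Two extensions of $\phi|_B$ to $A$ differ by an element of $H^0(A/B)$. So
the extension depends on at most $\chi(c')+h$ parameters.
\end{itemize}
The total is at most
$$
\dim X(e)+\chi(e)+\delta(f',e),
$$
and it is smaller if $h\geq1$. If $f'\neq f$, then $\delta(f',e)<0$ by
Lemma~\ref{coretype}. If $f'=f$ and $h=0$, then $\delta(f',e)=0$, and the
condition $A/B\notin U$ makes the second bound strict. So the complement of
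$\Omega^*$ contains no component of $\Omega(e)$.

A nonpositive space of type $f$ is its own core, and $\delta(f,f)=0$. Thus
$f^0=f$ by Lemma~\ref{coretype}. The second assertion is now the first one,
applied to $f$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We keep this notation. We assume that all orders are nonnegative, and that
$l\geq1$, since otherwise $e=e^0$. Our aim is to identify $\Omega^*$ with a
dense open subscheme of a projective bundle over $\Omega'\times Y$.

On $\Omega'\times Y$ we have the tautological subbundle $B\subset W\otimes\mo$
and the tautological filtered bundle $C$. Since $\Omega'$ is a subscheme of
each Schubert cell, the sheaves $(W_s^j+B)/B$ are subbundles of $W/B$. Let
$\mh_s\subset\Hom(C,W/B)$ be the subbundle of maps which send $C_s^j$ into
$(W_s^j+B)/B$ for all $j$.

\medskip
{\bf Claim:} {\it The map
$\Hom(C,W/B)\to\bigoplus_s\Hom(C,W/B)/\mh_s$ is surjective.}
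\medskip

It is enough to check this at closed points. The quotient of
$C^*\otimes\mo(d)$ by $\me(C)$ is supported at the $z_s$. Since $H^1(C)=0$, the
space $\Hom(C,W)$ maps onto the sections of this quotient. So, given
$\psi_1,\dots,\psi_n\in\Hom(C,W)$, there is a $\psi$ such that $\psi-\psi_s$
preserves the $s$-th filtration for every $s$. Reducing modulo $B$ proves the
claim.

Let $\mh$ be the kernel of the map in the claim. It is a vector bundle on
$\Omega'\times Y$. Let $\psi$ be a point of $\mh$, and let $(a_j)_{j\in c_s}$ be
a basis of $C$ adapted to the $s$-th filtration. Then $\psi(a_j)$ lifts to some
$v_j\in W_s^j$. The image of $v_j$ in $W_s^j/W_s^{j+1}$ does not depend on the
lift, because $j\notin f_s$. Let $P$ be the open subscheme of the bundle of
lines $\PP(\mh)$ on which these images are nonzero for all $s$ and all
$j\in c_s$.

\medskip
{\bf Claim:} {\it The schemes $P$ and $\Omega^*$ are isomorphic.}
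\medskip

We compare their points with values in a scheme $T$, working locally on $T$.

Take a point $(B,C,[\psi])$ of $P$, and let $V\subset W\otimes\mo_T$ be the
preimage of $\psi(C)$. Fix $s$, and adjoin the lifts $v_j$ to a basis of $B$
adapted to the flag $W_s^\bullet$. We obtain generators of $V$ with the
distinct orders $f_s\cup c_s=e_s$ and with invertible leading coefficients. So
$V$ is a subbundle, it is a $T$-point of $\Omega(e)$, and $\psi$ identifies $C$
with $V/B$ as a filtered bundle. At each closed point $B$ is nonpositive and
$V/B\in U$, so $B$ is the core of $V$. Thus $V$ is a $T$-point of $\Omega^*$.

Conversely, take a $T$-point $V$ of $\Omega^*$. A basis of $V$ gives a morphism
$T\to X^0$. By Lemma~\ref{coretype}, it lifts uniquely to a morphism
$T\to X(f,e)$ that picks out the core at closed points. We obtain a subbundle
$B\subset V$ in constant relative position to each of the $n$ filtrations. Thus
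$B$ is a $T$-point of $\Omega'$, and $V/B$ is a filtered bundle of type $c$.
Since $U\cong\PGL_l\times Y$, there are a unique $T$-point $C$ of $Y$ and an
isomorphism $C\to V/B$, unique up to a unit. Composing it with
$V/B\subset W/B$ gives a $T$-point of $P$.

The two constructions are mutually inverse and commute with base change. This
proves the claim.

Finally, $P$ meets the fiber of $\PP(\mh)$ over every closed point $(B,C)$ of
$\Omega'\times Y$. Indeed, $C$ has an exact section $C\to W$, and its reduction
modulo $B$ is a point of $P$. Hence $P$ is dense in $\PP(\mh)$, and it is empty
only if $\Omega'$ is empty. The bundle $\mh$ is trivial on a dense open
subscheme, and $Y$ is rational. The theorem now follows from
Proposition~\ref{dense}, and the value of $m$ from Theorem~\ref{EH}. \qed

\subsection{Proof of Corollary \ref{horn}}
Condition (1) says that $e^0$ is empty, that is, that a general $A\in X(e)$ is
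positive. It implies (2) by Proposition~\ref{positive}(2).

Assume (2), and let $f$ be a nonempty type general in $e$. For a general point
$(A,B)$ of $X(f,e)$, both $A$ and $B$ are general. So a general $B\in X(f)$ has
an injective section, and hence a one parameter family of them.
Lemma~\ref{count}(1) gives $\chi(f)\geq1$, which is (1).

If (1) holds, then $\Omega(e)$ is birational to an affine space by
Theorem~\ref{main}. It is dense in $\overline\Omega(e)$, so $\overline\Omega(e)$
is irreducible, rational and generically reduced. It is also Cohen--Macaulay,
being a proper intersection of Cohen--Macaulay subvarieties of a smooth
variety. Hence it is reduced. \qed

\section{Critical points of master functions}
Suppose that the orders in $e$ are nonnegative, that $z_n=\infty$, and that
$\rho=\rho(e)\geq0$. Choose distinct points $y_1,\dots,y_\rho$ different from
the $z_s$, and impose the orders $\{0,1,\dots,r-2,r\}$ at each of them. Together
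with $e$, this defines a finite intersection $\Omega_y$ of Schubert cells. It
is a ``basic situation'' in the sense of \cite{BMV}. Let $\Phi_y$ be its master
function, which is built from the polynomials
\begin{align*}
T_i&=\prod_{s<n}(x-z_s)^{e_s(i+1)-e_s(i)-1}\qquad (1\leq i\leq r-2),\\
T_{r-1}&=\prod_{s<n}(x-z_s)^{e_s(r)-e_s(r-1)-1}\ \prod_{j=1}^{\rho}(x-y_j).
\end{align*}

A {\it critical orbit} of $\Phi_y$ is an orbit of components of its critical
scheme under the permutations of variables that preserve $\Phi_y$. By
\cite[Section~1]{BMV}, critical orbits correspond bijectively to points of
$\Omega_y$, and the multiplicity of an orbit is the length of $\Omega_y$ at the
corresponding point.

\begin{theorem}\label{crit}
Let $z_1,\dots,z_n$ be arbitrary, and let $y$ be general. Group the critical
orbits of $\Phi_y$ into classes under the monodromy in $y$. These classes
correspond bijectively to the components of $\Omega(e^0)$. Each critical orbit
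has the multiplicity of the corresponding component.

In particular, if the inequalities \eqref{ineq} hold, then all critical orbits
have multiplicity $1$, and the monodromy is transitive.
\end{theorem}
\begin{proof}
For $V\in\overline\Omega(e)$ we have
$$
\Wr(V)=w_V\,\prod_{s<n}(x-z_s)^{|e_s|-\binom r2},
$$
where $w_V$ is a nonzero polynomial of degree at most $\rho$. Its coefficients
are linear in the Pl\"ucker coordinates of $V$. So $V\mapsto w_V$ is a finite
morphism $\pi:\overline\Omega(e)\to\PP^\rho$. By Theorem~\ref{EH}, every
component maps onto $\PP^\rho$.

The Schubert divisor at $y_j$ is the hyperplane section $\Wr(V)(y_j)=0$. Hence
$\Omega_y$ is the fiber of $\pi$ over $\prod(x-y_j)$. Now apply
Lemma~\ref{fiber} and Theorem~\ref{main}.
\end{proof}

In the following case, the number of general points required does not depend on
the size of the weights.

\begin{corollary}\label{equal}
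Suppose that $e_1=\dots=e_n$, that $r$ divides $n$, and that
$\rho(e)>n\binom r2-r^2$. Then the inequalities \eqref{ineq} hold.
\end{corollary}
\begin{proof}
The hypothesis on $\rho$ says that $\chi(e)>0$. Let $A$ be a direct sum of $r$
lines, where the $i$-th line has order $e_s(i+s)$ at $z_s$, indices being read
modulo $r$. Every line has $\chi=\chi(e)/r>0$.

An extension of positive spaces is positive. Indeed, for subspaces $B$ and $A'$,
inequality \eqref{submod} gives
$\chi(B)\geq\chi(B\cap A')+\chi((B+A')/A')$. So $A$ is positive. The empty type
has $\delta=0$, and therefore $e^0$ is empty by Lemma~\ref{coretype}.
\end{proof}

\begin{remark}
The bound in Corollary~\ref{equal} cannot be lowered. Take $r=2$, $n=4$, $d=3$
and $e_s=\{0,2\}$, so that $\rho(e)=n\binom r2-r^2=0$. If the points are the
cube roots of unity and $\infty$, then $\Omega(e)$ is a double point
\cite{BMV}.
\end{remark}

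\noindent
{\bf Example:} Let $r=3$, $n=4$, $d\geq8$, $z_3=0$, $z_4=\infty$, and
$$
e_1=e_2=\{0,2,3\},\qquad e_3=e_4=\{0,1,d-1\}.
$$
Then $\rho(e)=d-4$. Put $f_1=f_2=\{0,2\}$ and $f_3=f_4=\{0,d-1\}$. We have
$\chi(f)=0$, $\chi(e\setminus f)=d-7$ and $\delta(f,e)=0$. In a plane of type
$f$ whose four flags are distinct, every line has $\chi\geq2$, so the plane is
nonpositive. By Lemma~\ref{coretype}, $e^0=f$.

A point of $\Omega(f)$ is spanned by $x^{d-1}(x-u)$ and $x-v$. Computing the
Wronskian, we find that $\Omega(f)$ is given by
$$
uv=z_1z_2,\qquad (d-2)\,u+d\,v=(d-1)(z_1+z_2).
$$
This is a double point if $(d-1)^2(z_1+z_2)^2=4d(d-2)z_1z_2$. In that case
$\Omega(e)$ is irreducible of multiplicity $2$, and for general $y$ every
critical orbit of $\Phi_y$ has multiplicity $2$. For all other $z_1,z_2$, the
scheme $\Omega(e)$ has exactly two components. Both are rational and have
multiplicity $1$.

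\section{Curves of higher genus}
Replace $\PP^1$ by a smooth projective curve of genus $g$, with canonical bundle
$K$, and replace $\mo(d)$ by a line bundle $L$ of degree $d$. Put
$\chi(e)=r(d+1-g)-|e|$. Define $\rho(e)$, $\Omega(e)$ and $e^0$ as before, using
this $\chi$.

\begin{theorem}
Fix $e$ and $d$. For a general $n$-pointed curve and a general $L$,
Theorem~\ref{main} holds. So does Corollary~\ref{horn}, with $k(d+1-g)$ on the
right side of \eqref{ineq}.
\end{theorem}
\begin{proof}
After twisting, we may assume that the orders are nonnegative and that
$d\geq2g-1$. For general $L$, the orders of $W=H^0(L)$ at each $z_s$ are
$0,\dots,d-g$. So $\Omega(e)$ is again either empty or an intersection of
Schubert cells of expected dimension $\rho(e)$.

By \cite[Theorem~4.5]{EH2}, on a general pointed curve the linear series of
degree $d$ with orders at least $e_s$ at each $z_s$ form a scheme of dimension
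at most $\rho(e)+g$. Its fiber over a general line bundle has dimension at most
$\rho(e)$. So Theorem~\ref{EH} holds for $L$ and for any given finite set of
types. The same is true for $K\otimes L^{-1}$, which is also general.

The proof in Section~\ref{proof} uses the curve only through Riemann--Roch,
Serre duality, and Theorem~\ref{EH} for these two line bundles and finitely many
types. It therefore applies without change.
\end{proof}

\appendix\section{}
\subsection{Proof of Theorem \ref{EH}}
Assume that the orders are nonnegative. The Wronskian of
$V\in\overline\Omega(e)$ is a nonzero section of $\mo(r(d+1-r))$. It vanishes at
$z_s$ to order at least $|e_s|-\binom r2$, so it has at most $\rho(e)$ other
zeros.

Vanishing of the Wronskian at a given point is a hyperplane condition on
$\Gr(r,W)$. A closed subvariety of dimension $q$ therefore contains a $V$ whose
Wronskian vanishes at $q$ prescribed new points. Hence
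$\dim\overline\Omega(e)\leq\rho(e)$. Every component has dimension at least
$\rho(e)$, because the Grassmannian is smooth. Finally,
$\overline\Omega(e)\setminus\Omega(e)$ is a finite union of sets $\Omega(e')$
with $\rho(e')<\rho(e)$.

\subsection{Multiplicity in a general fiber}
\begin{lemma}\label{fiber}
Let $\pi:Z\to\PP^\rho$ be a finite morphism, with $Z$ of pure dimension $\rho$.
Each point of a general fiber lies on a unique component of $Z$. The length of
the fiber at that point is the multiplicity of the component. Two points of the
fiber are related by monodromy if and only if they lie on the same component.
\end{lemma}
\begin{proof}
Over a dense open subset of $\PP^\rho$, the components of $Z$ are disjoint,
$\pi$ is flat, and its restriction to $Z_{\mathrm{red}}$ is \'etale. The
components are then the connected components of a covering, which gives the
assertion on monodromy.

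An \'etale base change does not affect multiplicities. After such a base change,
each reduced component maps isomorphically to the base. Its multiplicity is then
the degree of the corresponding finite flat scheme over the base. This degree
is the length of each of its fibers.
\end{proof}

\end{document}
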